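\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\newcommand{\uu}{{\mathsf u}}
\newcommand{\ww}{{\mathsf w}}
\newcommand{\vv}{{\mathsf v}}
\newcommand{\XX}{{\mathsf X}}
\newcommand{\ZZ}{{\mathsf Z}}
\newcommand{\FF}{{\mathsf F}}
\newcommand{\EE}{{\mathsf E}}
\newcommand{\JJ}{{\mathbb J}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\PP}{{\mathscr P}}
\newcommand{\VV}{{\mathscr V}}
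\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title[Quantized six-vertex model at all roots of unity]
{Quantized six-vertex model at all roots of unity:\\
determinantal Frobenius property and complete spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantized six-vertex (Q6V) model on a torus at an arbitrary root of unity $q$. Inoue, Kuniba, Terashima and Yagi established its quantum Frobenius property for admissible diagrams, mixed boundary conditions and $q$ of odd order. We remove all three restrictions. Let $q^2$ have order $N$, and let the diagram have no oriented face. When the two spectral parameters of the transfer matrix are replaced by $N\times N$ shift and clock matrices, its determinant is a signed sum of the $N$th powers of the configuration weights. We also prove that this relation is complete. With mixed boundary conditions, every free-parafermion value occurs in the spectrum of the normalized transfer matrix, with uniform multiplicity. With periodic boundary conditions and generic parameters, every solution compatible with the Hamiltonians on the boundary of the Newton polygon is an eigenvalue.
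\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}
The quantized six-vertex (Q6V) model \cite{IKTY25} lives on a wiring diagram $G$ on a torus. Its Boltzmann weights take values in $q$-Weyl algebras, one for each vertex. Periodic boundary conditions give a transfer matrix $T(x,y)$. Fixing the states on the east and west boundaries gives a transfer matrix $T(y)$ with \emph{mixed} boundary conditions. The coefficients of either one commute when $G$ is \emph{admissible}, a topological condition under which tetrahedron equations can be applied.

For admissible $G$ and $q$ of odd order $N$, Inoue, Kuniba, Terashima and Yagi \cite[Thm.~3.1]{IKTY26} proved the quantum Frobenius property
\begin{equation}\label{old}
T(y)T(qy)\cdots T(q^{N-1}y)=\PP_N(y^N),
\end{equation}
whose right side is the sum of the $N$th powers of the monomials of $T(y)$. This confines the eigenvalues of $T(y)$ to a list of free-parafermion values. It does not say which of them occur or how often, and it does not apply to $T(x,y)$. Roots of even order and spectral degeneracies are posed as open problems in \cite[Sec.~7]{IKTY26}.

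\subsection{Quantum Frobenius property}
Call $G$ \emph{acyclic} if it has no contractible directed cycle. Admissible diagrams are acyclic, and the converse is an open conjecture. We show that acyclicity suffices for commutativity. It is also necessary for the commutativity of $T(x,y)$ when $q^2\ne1$ and $G$ is connected and not contained in a disc (Theorem~\ref{th:comm}).

Let $\omega=q^2$ have any finite order $N$, and let $\XX,\ZZ$ be the $N\times N$ shift and clock matrices, so that $\ZZ\XX=\omega\XX\ZZ$. Write $T(x,y)=\sum_M A_Mx^ky^l$, where $M$ runs over configurations, $A_M$ is a monomial in the Weyl generators, and $(k,l)$ is the homology class of $M$. Our main result, Theorem~\ref{th:main}, states that for every acyclic $G$
\begin{equation}\label{new}
\det\Bigl(\sum_M(-q)^{kl}A_M\,(x\XX)^k(y\ZZ)^l\Bigr)
=\sum_M(-q)^{Nkl}(-1)^{(N-1)(k+l)}A_M^N\,x^{Nk}y^{Nl}.
\end{equation}
In other words, the determinant of the sum is the sum of the determinants. The same identity holds with mixed boundary conditions. There the matrix is diagonal, and \eqref{new} extends \eqref{old} to all roots of unity.

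\subsection{Complete spectra}
For mixed boundary conditions, Theorem~\ref{th:mixed} shows that the normalized transfer matrix has all $N^d$ free-parafermion eigenvalues
\[
\prod_{k=1}^d(1-\omega^{\ell_k}\mathcal E_ky)\qquad(\ell_1,\dots,\ell_d\in\Z_N).
\]
In the cyclic representation of \cite{IKTY26}, each has multiplicity exactly $N^{K-d}$, where $K$ is the number of vertices.

For periodic boundary conditions, \eqref{new} is a system of polynomial equations with one unknown for each lattice point of the Newton polygon of $T(x,y)$. Theorem~\ref{th:per} shows that, for generic parameters, each joint eigenvalue of the Hamiltonians on the boundary of the polygon extends to $N^I$ solutions, where $I$ is the number of interior points. All of these solutions are joint eigenvalues, and they have the same multiplicity.

\subsection{Present work}
For open chains, product relations and free-parafermion spectra are known for every $N$ \cite{B89,F14,B14,AYP14}. They were extended to indifference frustration graphs in \cite{MEWC25}, and Kuniba and Oikawa \cite{KO26} realized these systems in the Q6V model for odd $N$. Functional relations for the periodic $\tau_2$ chain go back to \cite{BS90,BBP90}. Li, Liu and Batchelor \cite{LLB26} recently proved completeness of the spectral equations for the periodic Baxter--Fendley chain. A related Frobenius phenomenon occurs in skein algebras \cite{KLW25}.

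The closest precedent for \eqref{new} is due to Sergeev. The matrix in \eqref{new} is his quantum curve \cite{S06}. He obtained a determinant equation of this type for the Zamolodchikov--Bazhanov--Baxter model on the square lattice \cite{S00,S03}, and reported its completeness for $N=2$ from computations on small lattices \cite[Sec.~4]{S05}. We take from this work the idea of a linear problem whose rows commute. To our knowledge, neither \eqref{new} nor its completeness was known for general diagrams.

Our proofs use dimers instead of tetrahedron equations. A dimer form of the Q6V model appears in \cite[Sec.~6]{IKTY25}, and the flipping argument for commutativity follows Goncharov and Kenyon \cite{GK13}. The only substantial outside result used is a theorem of Schrijver \cite{Sc91}, which enters in the proof of Theorem~\ref{th:per}.

\subsection{Layout of the paper}
Section~\ref{s:gen} sets up the model and proves commutativity. Section~\ref{s:root} proves \eqref{new}. Sections~\ref{s:mix} and \ref{s:per} determine the spectra for the two boundary conditions. Section~\ref{s:out} lists what remains open.

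\section{Quantized six-vertex model at arbitrary $q$}\label{s:gen}

In this section $q=e^\hbar$ is any nonzero complex number. We rewrite the model in terms of perfect matchings and compute the commutator of two weights in two ways.

\subsection{The model}
A wiring diagram $G$ on the torus $\R^2/\Z^2$ is a finite set of oriented closed curves, the \emph{wires}, with $K$ transversal double points, the \emph{vertices}. We assume that each wire contains a vertex. After a rotation, the half-edges $i,j,a,b$ at a vertex lie to the west, south, east and north, and the wires run $i\to a$ and $j\to b$.

Each vertex $v$ carries parameters $r_v,s_v,f_v,g_v$ and a canonical pair with $[\uu_v,\ww_v]=\hbar$. The algebra $\WW$ has a basis $e^{\vv}$, where $\vv$ runs over integer combinations of the $\uu_v$ and $\ww_v$. Its product is
\[
e^{\vv}e^{\vv'}=q^{\langle\vv,\vv'\rangle/2}e^{\vv+\vv'},\qquad[\vv,\vv']=\hbar\langle\vv,\vv'\rangle,
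\]
and it has no zero divisors. Edges carry states $0$ (empty) or $1$ (occupied). The nonzero local weights $\LL^{ab}_{ij}$ are
\begin{equation}\label{L}
\LL^{00}_{00}=r,\quad\LL^{11}_{11}=s,\quad\LL^{10}_{10}=fe^\uu,\quad\LL^{01}_{01}=ge^\uu,\quad
\LL^{10}_{01}=e^{-\ww},\quad\LL^{01}_{10}=rse^\ww+fge^{2\uu+\ww}.
\end{equation}
We call these seven monomials, in this order, the \emph{local states} $r,s,f,g,\mathrm{I},\mathrm{II},\mathrm{III}$. A \emph{configuration} $M$ is a choice of local states that agree along edges. Its weight $A_M$ is their product, a multiple of some $e^{\vv_M}$.

With \emph{periodic} boundary conditions, the class $[M]\in\Z^2$ is the homology class of the occupied edges. With \emph{mixed} boundary conditions, we cut the torus along the vertical side of a fundamental domain and prescribe the states on both sides of the cut, so that at least one configuration exists. Then $[M]=(0,l)$, where $l$ is the signed number of occupied crossings of the north side. In both cases we set
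\[
H_\alpha=\sum_{[M]=\alpha}A_M,\qquad T=\sum_{k,l}H_{(k,l)}x^ky^l.
\]
These are the transfer matrices $T(x,y)$ and $T(\mathbf i,\mathbf a|y)$ of \cite{IKTY26}. The \emph{Newton polygon} $\Delta$ is the set of lattice points in the convex hull of the classes $[M]$. We write $(k,l)\cdot(k',l')=kl'-k'l$ for the intersection number.

\begin{definition}
The diagram $G$ is \emph{acyclic} if it has no contractible simple directed cycle.
\end{definition}

Equivalently, no face of $G$ is a disc with directed boundary. Indeed, take an innermost contractible directed cycle. If it enclosed an edge, the wire through that edge would supply a directed chord or a closed directed walk inside it, and hence a smaller directed cycle. So admissible diagrams are acyclic by \cite[Prop.~3.9]{IKTY25}.

\subsection{Perfect matchings}
Place a black vertex on each edge of $G$, and replace each vertex $v$ by two white vertices $v^\pm$ and six edges, as follows.
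\[
\begin{tikzpicture}[baseline=0,scale=0.85,font=\scriptsize]
\draw(-1.6,0)--node[above]{$i^+$}(0,0.6)--node[above]{$a^+$}(1.6,0)
--node[below]{$a^-$}(0,-0.6)--node[below]{$i^-$}(-1.6,0);
\draw(0,0.6)--node[right,pos=0.6]{$b^+$}(0,1.5);
\draw(0,-0.6)--node[right,pos=0.6]{$j^-$}(0,-1.5);
\foreach\p in{(-1.6,0),(1.6,0),(0,1.5),(0,-1.5)}\fill\p circle(0.09);
\draw[fill=white](0,0.6)circle(0.09)node[below]{$v^+$};
\draw[fill=white](0,-0.6)circle(0.09)node[above]{$v^-$};
\end{tikzpicture}
\qquad
\begin{array}{c|ccc|ccc}
e&a^-&i^-&j^-&a^+&b^+&i^+\\\hline
z_e&r&f&1&g&1&s\\
\vv(e)&0&\uu&-\ww&\uu+\ww&0&\ww
\end{array}
\]
Call the resulting bipartite graph $\Gamma$. Declare an edge of $G$ occupied when its black vertex is matched at the head of that edge. In the mixed case, a cut half-edge keeps its black vertex only if the prescribed state requires that vertex to be matched. The seven pairs
\[
a^-b^+,\quad j^-i^+,\quad i^-b^+,\quad j^-a^+,\quad j^-b^+,\quad a^-i^+,\quad i^-a^+
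\]
give the seven local states in order. Hence configurations are the perfect matchings of $\Gamma$, simply called matchings below. Viewing $M$ as an integer vector on the edges and extending $\vv$ linearly, we have $A_M=z^Me^{\vv_M}$ with $\vv_M=\vv(M)$.

From now on all $z_e$ are free parameters. Scaling the three weights at a white vertex only scales $T$. So a statement about generic $z$ is a statement about generic $r_v,s_v,f_v,g_v$.

Orient the edges from black to white. A difference $M-M'$ is a sum of disjoint oriented simple cycles, its \emph{loops}, and has homology class $[M]-[M']$. Flipping any set of loops gives another pair of matchings with the same sum. The noncontractible loops have primitive classes that are equal up to sign. We use the following standard fact.
\begin{itemize}
\item[(A)] If every edge of a bipartite graph lies in a matching, then the cycles alternating with respect to any one matching generate $H_1$.
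\end{itemize}
Indeed, if every edge of a directed graph lies on a directed cycle, then the simple directed cycles generate $H_1$. This applies to $G$. It also applies to a graph as in (A), once we discard isolated edges and reverse the edges of the matching.

A cycle $c\in H_1(\Gamma;\Z)$ defines a flow $n$ on $G$, and a number $\phi$ at each vertex, by
\[
n_i=c(i^-)+c(i^+),\quad n_j=c(j^-),\quad n_a=-c(a^-)-c(a^+),\quad n_b=-c(b^+),\quad\phi=c(i^-).
\]
The part of $\vv(c)$ at that vertex is then
\begin{equation}\label{vc}
(2\phi+n_b-n_i)\uu+(n_b-n_j)\ww.
\end{equation}

\subsection{Two formulas for the commutator}
Order the edges at the white vertices by $a^-<i^-<j^-$ and $a^+<b^+<i^+$. For integer vectors $m,m'$ on the edges, put
\[
\Omega(m,m')=\sum_{e<e'}(m_em'_{e'}-m_{e'}m'_e),
\]
where the sum is over pairs of edges at a common white vertex.

\begin{lem}\label{le:form}
For $c,c'\in H_1(\Gamma;\Z)$ we have $\frac12\langle\vv(c),\vv(c')\rangle+\Omega(c,c')=[c]\cdot[c']$.
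\end{lem}

\begin{proof}
Write $\xi\wedge\zeta=\xi(c)\zeta(c')-\zeta(c)\xi(c')$. The contribution of one vertex to twice the left side is
\[
(2\phi+n_b-n_i)\wedge(n_b-n_j)+2\phi\wedge n_j+2(n_i-\phi)\wedge n_b=n_i\wedge n_j+n_a\wedge n_b,
\]
because $n_i+n_j=n_a+n_b$. Pushing the flow $n'$ of $c'$ to the left of each edge gives $[c]\cdot[c']=\sum_v(n_in'_j-n_bn'_a)$. Antisymmetrizing this formula proves the lemma.
\end{proof}

For the second formula, draw $G$ smoothly so that the two wires at each vertex are tangent and equally directed. Let $\theta_e$ be the total turning angle of an edge $e$ of $G$, and put $\theta(c)=\sum_en_e\theta_e$. For a simple closed curve $c$, let $\rot(c)$ be $1$ or $-1$ if it bounds a disc counterclockwise or clockwise, and $0$ if it is noncontractible. Its total turning in the flat torus is $2\pi\rot(c)$.

\begin{lem}\label{le:rot}
We have $\langle\vv_M,\vv_{M'}\rangle=\sum_c\bigl(2\rot(c)-\theta(c)/\pi\bigr)$, summed over the loops of $M-M'$. If $G$ is acyclic, then $\theta=0$, and therefore
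\begin{equation}\label{AA}
A_MA_{M'}=q^{\sum_c\rot(c)}z^{M+M'}e^{\vv_M+\vv_{M'}}.
\end{equation}
\end{lem}

\begin{proof}
A loop is either the small square at a vertex or runs along edges of $G$. In the second case it reverses its direction by a left half-turn on a strand $j\to i$ or $b\to a$, and by a right half-turn on a strand $i\to j$ or $a\to b$. If one of the two local states is $r$ or $s$, there is no reversal and the local pairing is zero. Up to interchanging $M$ and $M'$, the other cases with distinct local states are as follows.
\[
\begin{array}{c|c|r}
(M,M')&\text{strands}&\text{pairing}\\\hline
(f,\mathrm I)&i\to j&-1\\
(g,\mathrm I)&a\to b&-1\\
(f,\mathrm{II}),\ (f,\mathrm{III})&b\to a&1\\
(g,\mathrm{II}),\ (g,\mathrm{III})&j\to i&1
\end{array}
\qquad
\begin{array}{c|c|r}
(M,M')&\text{strands}&\text{pairing}\\\hline
(f,g)&i\to j,\ b\to a&0\\
(\mathrm I,\mathrm{II})&j\to a,\ b\to i&0\\
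(\mathrm I,\mathrm{III})&j\to i,\ b\to a&2\\
(\mathrm{II},\mathrm{III})&\text{clockwise square}&-2
\end{array}
\]
A square thus contributes $2\rot(c)$. Any other loop contributes its number of left half-turns minus its number of right half-turns. Computing its total turning shows that this number is $2\rot(c)-\theta(c)/\pi$.

On a simple directed cycle of $G$ we have $\theta=2\pi\rot$. These cycles generate $H_1(G)$, so $\theta=0$ when $G$ is acyclic.
\end{proof}

\subsection{Commuting transfer matrices}

\begin{thm}\label{th:comm}
If $G$ is acyclic, the $H_\alpha$ commute, for both boundary conditions.

Conversely, suppose that $q^2\ne1$ and that $G$ is connected, contains a noncontractible cycle and is not acyclic. Then the periodic $H_\alpha$ do not all commute for generic parameters.
\end{thm}

\begin{proof}
Flipping all noncontractible loops is an involution on pairs $(M,M')$ that interchanges their classes. By \eqref{AA} it preserves $A_MA_{M'}$. Hence $H_\alpha H_\gamma=H_\gamma H_\alpha$.

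For the converse, $G$ has both contractible and noncontractible simple directed cycles. Since $G$ is connected, two of different kinds share a vertex $v$. Let $M_0$ be the empty configuration. Using the state III for turns $i\to b$, the two cycles give $M_0$-alternating cycles $c$ (contractible) and $c'$ (noncontractible), both through $v^-$.

Each arc of $c'$ outside $c$ closes up along $c$ to an $M_0$-alternating cycle. One of these, say $c''$, is noncontractible. The matchings $M=M_0+c''$ and $M'=M_0+c$ differ by a single noncontractible loop. Neither $c$ nor $c''$ has a reversal, so $\theta(c''-c)=\pm2\pi$ and $\langle\vv_M,\vv_{M'}\rangle=\mp2$. The coefficient of $z^{M+M'}$ in $[H_{[M]},H_{[M']}]$ is therefore $\pm(q-q^{-1})e^{\vv_M+\vv_{M'}}\ne0$.
\end{proof}

\section{Quantized six-vertex model at roots of unity}\label{s:root}

In this section we state and prove the Frobenius property. We first treat the vertices of $\Delta$. We then show that the determinant divides a power of the expected answer, and find the exponents of its factors from a valuation.

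\subsection{Main result}
For the rest of the paper, $G$ is acyclic and $\omega=q^2$ has finite order $N$. Thus $q$ has order $N$ with $N$ odd, or has order $2N$. Define matrices on $\C^N$ by $\XX|j\rangle=|j+1\rangle$ and $\ZZ|j\rangle=\omega^j|j\rangle$, where $j\in\Z_N$. For $\alpha=(k,l)$ put
\[
\FF^\alpha=(-q)^{kl}(x\XX)^k(y\ZZ)^l,\qquad\eta(\alpha)=(-q)^{Nkl}(-1)^{(N-1)(k+l)}\in\{\pm1\},
\]
so that $\det\FF^\alpha=\eta(\alpha)x^{Nk}y^{Nl}$. Set
\[
\JJ(x,y)=\sum_\alpha H_\alpha\FF^\alpha,\qquad
\PP_N(X,Y)=\sum_M\eta([M])\,A_M^N\,X^kY^l,\quad\text{where }(k,l)=[M].
\]
The entries of $\JJ$ commute by Theorem~\ref{th:comm}. By Lemma~\ref{le:rot} all pairings $\langle\vv_M,\vv_{M'}\rangle$ are even, so each $e^{N\vv_M}$ commutes with every $A_{M'}$.

\begin{thm}[Quantum Frobenius property]\label{th:main}
For every acyclic diagram, every root of unity $q$ and both boundary conditions, the identity
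\begin{equation}\label{main}
\det\JJ(x,y)=\PP_N(x^N,y^N)
\end{equation}
holds in $\WW[x^{\pm1},y^{\pm1}]$. For mixed boundary conditions it reads
\begin{equation}\label{prod}
T(y)T(\omega y)\cdots T(\omega^{N-1}y)=\sum_M(-1)^{(N-1)l}A_M^N\,y^{Nl},\qquad[M]=(0,l).
\end{equation}
\end{thm}

For $q$ of odd order, \eqref{prod} is \eqref{old}.

\begin{example}
Take two wires of classes $(1,1)$ and $(-1,1)$ crossing twice. Then
\[
T=R+Hy+Sy^2+F_+xy+F_-x^{-1}y,
\]
where $R=r_1r_2$, $S=s_1s_2$, $F_+=f_1f_2e^{\uu_1+\uu_2}$ and $F_-=g_1g_2e^{\uu_1+\uu_2}$. The operator $H$ is the sum of
\[
A_1=r_2s_2e^{\ww_2-\ww_1},\qquad A_2=f_2g_2e^{2\uu_2+\ww_2-\ww_1}
\]
and their images $A_3,A_4$ under $1\leftrightarrow2$. For $q=\sqrt{-1}$ we have $N=2$ and
\[
\det\JJ=R^2+(2RS+2F_+F_--H^2)y^2+S^2y^4-(F_+^2x^2+F_-^2x^{-2})y^2.
\]
Thus \eqref{main} says $H^2=\sum_kA_k^2+2RS+2F_+F_-$. Indeed $A_1A_3=A_3A_1=RS$ and $A_2A_4=A_4A_2=F_+F_-$, while the other four pairs anticommute.
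\end{example}

\subsection{Frobenius property at a vertex of $\Delta$}
We use the $q$-binomial identity: if $BC=\omega^{\pm1}CB$, then $(B+C)^N=B^N+C^N$. The next proof parallels the treatment of fixed-boundary amplitudes in \cite[Sec.~3.4]{IKTY26}.

\begin{lem}\label{le:corner}
If $\alpha$ is a vertex of $\Delta$, then $H_\alpha^N=\sum_{[M]=\alpha}A_M^N$.
\end{lem}

\begin{proof}
The matchings of class $\alpha$ maximize a linear function on the bipartite matching polytope. They are therefore all the matchings of a spanning subgraph. We prove the identity for any spanning subgraph whose matchings have a single class, by induction on the number of matchings.

Delete the unused edges, and suppose that there are at least two matchings. By (A), a component containing a cycle has only null-homologous cycles, so it lifts homeomorphically to the plane. Choose an edge $e$ of this component on the unbounded face of the lift. Split the sum of weights as $B+C$, where $B$ collects the matchings containing $e$.

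If $e\in M$ and $e\notin M'$, the loop of $M-M'$ through $e$ traverses $e$ in a fixed direction and has the unbounded face outside it. Its value of $\rot$ is thus independent of the pair. Flipping just this loop and using \eqref{AA} gives $BC=\omega^{\pm1}CB$. Both $B$ and $C$ come from subgraphs with fewer matchings, so the induction hypothesis applies to them.
\end{proof}

\subsection{Divisibility}
We now treat the $z_e$ as indeterminates. Let $\mathcal U$ be the algebra with basis $U^m$, indexed by integer vectors $m$ on the edges of $\Gamma$, and product $U^mU^{m'}=q^{-\Omega(m,m')}U^{m+m'}$. The generators $U^e$ at one white vertex $\omega^{-1}$-commute in order, and those at different white vertices commute. Number the white and the black vertices from $1$ to $n$, so that each matching has a sign.

\begin{lem}\label{le:wiebe}
There is a $\C[z]$-linear combination $D$ of elements $U^m$, with $m$ summing to $N-1$ at every vertex of $\Gamma$, such that
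\[
D\sum_M\sgn(M)z^MU^M=\sum_M\sgn(M)z^{NM}U^{NM}.
\]
\end{lem}

\begin{proof}
We adapt the Koszul proof of Wiebe's lemma \cite{W69}. For each black vertex $b$, adjoin to $\mathcal U[z]$ a central variable $\zeta_b$ and a Grassmann variable $\chi_b$. Let $\partial=\sum_b\zeta_b\,\partial/\partial\chi_b$. For a white vertex $w$, summing over the edges $e=wb$ at $w$, put
\[
\xi_w=\sum_ez_eU^e\chi_b,\qquad\rho_w=(\partial\xi_w)^{N-1}\xi_w,\qquad
\rho'_w=\sum_ez_e^NU^{Ne}\zeta_b^{N-1}\chi_b.
\]
By the $q$-binomial identity, $\partial\rho_w=\partial\rho'_w$. This element lies in the ideal $\mathcal I=(\zeta_1^N,\dots,\zeta_n^N)$. By exactness of the Koszul complex, $\rho_w-\rho'_w=\partial\psi_w$ with $\psi_w$ of degree two in $\chi$.

The product $\rho_1\cdots\rho_{w-1}\psi_w\rho'_{w+1}\cdots\rho'_n$ has degree $n+1$ in $\chi$, so it is zero. Applying $\partial$ gives
\[
\rho_1\cdots\rho_{w-1}(\rho_w-\rho'_w)\rho'_{w+1}\cdots\rho'_n\in\mathcal I.
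\]
Sum over $w$. Since generators at different white vertices commute, we get
\[
\Bigl(\prod_w(\partial\xi_w)^{N-1}\Bigr)\xi_1\cdots\xi_n\equiv\rho'_1\cdots\rho'_n\pmod{\mathcal I}.
\]
Now compare the coefficients of $(\zeta_1\cdots\zeta_n)^{N-1}\chi_1\cdots\chi_n$. The lemma follows, with $D$ the coefficient of $(\zeta_1\cdots\zeta_n)^{N-1}$ in $\prod_w(\partial\xi_w)^{N-1}$.
\end{proof}

\begin{prop}\label{pr:div}
There is an $N\times N$ matrix $D'$ over $\WW[z][x^{\pm1},y^{\pm1}]$ with $D'\JJ=\PP_N(x^N,y^N)\,\mathrm{Id}$.
\end{prop}

\begin{proof}
We may assume that some matching $M_*$ has class $0$. In the periodic case take the empty configuration, and in the mixed case multiply $\JJ$ by a power of $y\ZZ$. Write $\vv_*=\vv_{M_*}$ and normalize $\sgn(M_*)=1$.

Put $\sigma(k,l)=(-1)^{k+l+kl}$ and $\EE^\alpha=\sigma(\alpha)\FF^\alpha$. Using $q^{N(N-1)}=(-1)^{N-1}$, one checks that
\[
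\EE^\alpha\EE^\gamma=q^{-\alpha\cdot\gamma}\EE^{\alpha+\gamma},\qquad
\sigma(\alpha)\EE^{N\alpha}=(\det\FF^\alpha)\,\mathrm{Id}.
\]
By Lemma~\ref{le:form}, the rule $\varphi(U^c)=e^{\vv(c)}\EE^{[c]}$ defines an algebra homomorphism on the span of the $U^c$ with $c\in H_1(\Gamma;\Z)$.

Consider the linear function $\mu(m)=\Omega(M_*,m)+\frac12\langle\vv_*,\vv(m)\rangle$. We claim that
\begin{equation}\label{sgn}
\sgn(M)=(-1)^{\mu(M)}\sigma([M]).
\end{equation}
A loop of $M-M_*$ with $p$ white vertices contributes $(-1)^{p-1}$ to $\sgn(M)$, and contributes $p$ modulo $2$ to $\Omega(M_*,M)$. The number of contractible loops is congruent to $\frac12\langle\vv_*,\vv_M\rangle$ modulo $2$, by Lemma~\ref{le:rot}. The number of noncontractible loops is odd exactly when $[M]\notin2\Z^2$, that is, when $\sigma([M])=-1$. This proves \eqref{sgn}.

Fix a square root of $-q$ and put $\tilde z_e=(-q)^{-\mu(e)}z_e$. Then \eqref{sgn} gives
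\begin{align*}
\varphi\bigl(U^{-M_*}\sgn(M)\tilde z^MU^M\bigr)&=e^{-\vv_*}A_M\FF^{[M]},\\
\varphi\bigl(U^{-NM_*}\sgn(M)\tilde z^{NM}U^{NM}\bigr)
&=\bigl(-(-q)^{-N}q^{N^2}\bigr)^{\mu(M)}e^{-N\vv_*}A_M^N\,\sigma([M])\EE^{N[M]}.
\end{align*}
Here $-(-q)^{-N}q^{N^2}=1$. Apply Lemma~\ref{le:wiebe} with $\tilde z$ in place of $z$. The element $U^{-NM_*}DU^{M_*}$ lies in the domain of $\varphi$, and
\[
D'=e^{N\vv_*}\varphi(U^{-NM_*}DU^{M_*})e^{-\vv_*}
\]
has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $\mathcal H\subset\WW[z]$ be the commutative domain generated by $\C[z]$, the $H_\alpha$ and the $e^{N\vv_M}$. Let $\mathbb K$ be its field of fractions. Since $\WW[z]$ is a torsion-free right $\mathcal H$-module, there is a right $\mathcal H$-linear map $\WW[z]\to\mathbb K$ sending $1$ to $1$. Applying it to Proposition~\ref{pr:div}, we may take $D'$ over $\mathbb K[x^{\pm1},y^{\pm1}]$.

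Conjugation by $\XX$ and $\ZZ$ shows that $\det\JJ=P(x^N,y^N)$ for a Laurent polynomial $P$. Taking determinants, we find that $P$ divides $(\PP_N)^N$ in $\mathbb K[X^{\pm1},Y^{\pm1}]$.

Choose real numbers $\nu(e)$ that are linearly independent over $\mathbb Q$. Giving $z_e$ the valuation $\nu(e)$ defines a valuation $\nu$ on $\WW[z]$, and hence on $\mathbb K$. For $Q=\sum Q_{kl}X^kY^l$ and $\xi\in\R^2$, put
\[
\trop Q(\xi)=\min_{k,l}\bigl(\nu(Q_{kl})+\xi_1k+\xi_2l\bigr).
\]
This function is concave, and $\trop(QQ')=\trop Q+\trop Q'$. We have
\begin{equation}\label{trop}
\trop P(\xi)=\trop\PP_N(\xi)=\min_M\bigl(N\nu(M)+\xi([M])\bigr),\qquad\xi(k,l)=\xi_1k+\xi_2l.
\end{equation}
Indeed, for generic $\xi$ a single $M$ attains the minimum, and the lowest term of both polynomials is the nonzero term $A_M^N\det\FF^{[M]}$.

Across each line of nonlinearity, the gradient of \eqref{trop} jumps by a primitive vector. To see this, let $M$ and $M'$ be the minimizers on the two sides of a generic point $\xi$ of the line. Each loop $c$ of $M-M'$ satisfies $N\nu(c)+\xi([c])=0$, since $M-c$ and $M'+c$ are matchings. A contractible loop would give $\nu(c)=0$, and two noncontractible loops would give $\nu(c)=\pm\nu(c')$. Both are impossible. So $M-M'$ is a single simple cycle, and its class is primitive.

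Let $Q$ be an irreducible factor of $\PP_N$. It is not a monomial, so $\trop Q$ bends along some segment. Across this segment, the gradient jumps of all the factors are nonnegative integer multiples of one primitive vector, and they add up to that vector. Hence $Q$ has exponent one in $\PP_N$, and no other factor bends there. The same count for $\trop P$ shows that $Q$ has exponent one in $P$.

Since $P$ has no other irreducible factors, it is a monomial times $\PP_N$. By \eqref{trop} this monomial is a constant in $\mathbb K$. At a vertex $\alpha$ of $\Delta$, the coefficient of $P$ is $\eta(\alpha)H_\alpha^N$. Lemma~\ref{le:corner} now shows that the constant is $1$. \qed

\section{Free-parafermion spectrum and its multiplicities}\label{s:mix}

In this section we turn \eqref{main} into equations for eigenvalues, and determine the spectrum for mixed boundary conditions.

\subsection{Spectral equations}
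Fix a finite-dimensional irreducible representation of $\WW$. The operators $e^{N\vv_M}$ commute and have scalar squares. A \emph{sector} $\VV$ is one of their joint eigenspaces. It is preserved by the $H_\alpha$, and $\PP_N$ is scalar on it. If $q$ has odd order, the whole space is a single sector, of dimension $N^K$.

By Theorem~\ref{th:main}, each joint eigenvalue $(\lambda_\alpha)_{\alpha\in\Delta}$ on $\VV$ solves the \emph{spectral equations}
\begin{equation}\label{spec}
\det\Bigl(\sum_{\alpha\in\Delta}\lambda_\alpha\FF^\alpha\Bigr)=\PP_N(x^N,y^N)\big|_\VV.
\end{equation}
There is one equation for each $\gamma\in\Delta$. Its left side is $\eta(\gamma)\lambda_\gamma^N$ plus a combination of monomials $\lambda_{\alpha_1}\cdots\lambda_{\alpha_N}$ with $\sum\alpha_i=N\gamma$ and the $\alpha_i$ not all equal.

\begin{lem}\label{le:gb}
Fix the values of some of the $\lambda_\alpha$ and drop the corresponding equations. If $p$ unknowns remain, the remaining equations define an algebra of dimension $N^p$.
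\end{lem}

\begin{proof}
Give $\lambda_\alpha$ the weight $\Theta-|\alpha|^2$, with $\Theta$ large. By strict convexity of $|\alpha|^2$, the leading terms are the $\lambda_\gamma^N$. They are pairwise coprime, so the equations form a Gr\"obner basis.
\end{proof}

Consequently, the parameters $z$ for which there are $N^p$ distinct solutions form a Zariski open set, which is connected. On this set the algebra is reduced, so commuting operators that satisfy the equations are simultaneously diagonalizable. The solutions form a covering of the set. The multiplicity of a solution as a joint eigenvalue is locally constant, by continuity of spectral projections.

\subsection{Mixed boundary conditions}
Write $T(y)=\sum_{l=\kappa}^{\kappa+d}H_ly^l$, where $\kappa$ and $\kappa+d$ are the extreme values of $l$ among configurations.

\begin{thm}\label{th:mixed}
Let $G$ be connected and acyclic, and suppose that it meets the cut. Suppose that on a sector $\VV$ the right side of \eqref{prod} equals
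\[
Cy^{N\kappa}\prod_{k=1}^d(1-\mathcal E_k^Ny^N),\qquad C\ne0.
\]
Then $H_\kappa$ is invertible on $\VV$. The eigenvalues of $y^{-\kappa}H_\kappa^{-1}T(y)$, listed with algebraic multiplicity, are
\begin{equation}\label{fp}
\prod_{k=1}^d(1-\omega^{\ell_k}\mathcal E_ky),\qquad(\ell_1,\dots,\ell_d)\in\Z_N^d,
\end{equation}
where each $d$-tuple is listed $N^{-d}\dim\VV$ times. If the $\mathcal E_k^N$ are distinct and nonzero, the family is diagonalizable.
\end{thm}

\begin{proof}
By \eqref{prod}, $H_\kappa^N=\pm C$, and the product of the normalized transfer matrix over $y,\omega y,\dots,\omega^{N-1}y$ is $\prod_k(1-\mathcal E_k^Ny^N)$. When the $\mathcal E_k^N$ are distinct and nonzero, this equation has the $N^d$ distinct solutions \eqref{fp}. By the remarks after Lemma~\ref{le:gb}, it suffices to show that their multiplicities agree at one such parameter value. The remaining values with $C\ne0$ then follow by continuity of characteristic polynomials.

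Take matchings $M^-$ and $M^+$ with $l=\kappa$ and $l=\kappa+d$. After flipping we may assume that $M^+-M^-$ has no contractible loops. By extremality it has no loop of class $(0,-1)$. So it consists of $d$ loops $c_1,\dots,c_d$ of class $(0,1)$. Set $z_e=0$ outside $M^-\cup M^+$ and take the other $z_e$ generic. By \eqref{AA} all remaining weights commute, and
\[
T(y)=y^\kappa A_{M^-}\prod_{k=1}^d\bigl(1+yz^{c_k}e^{\vv(c_k)}\bigr).
\]

We claim that the $\vv(c_k)$ are linearly independent modulo every prime $p$. Suppose that $\sum m_k\vv(c_k)\equiv0$, and let $n$ be the flow of $\sum m_kc_k$ modulo $p$. Each edge of $G$ is traversed by at most one loop. So $n$ is nonzero exactly on the edges traversed by loops with $m_k\not\equiv0$.

By \eqref{vc}, $n$ is constant along each wire of the cut diagram. Suppose that it were nonzero on just one of the two wires at a vertex $v$. Then exactly one of these loops would visit $v$, passing straight through it. It would contribute $\pm m_k\uu_v\not\equiv0$, which is impossible. Hence the support of $n$ is a union of components of the cut diagram. Each component contains a cut half-edge, on which $n=0$. So all $m_k\equiv0$, as claimed.

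The form $\langle\ ,\ \rangle$ is unimodular, so there are integer vectors $\vv'_k$ with $\langle\vv'_k,\vv(c_j)\rangle=\delta_{kj}$. The operator $e^{2\vv'_k}$ preserves $\VV$. Conjugation by it multiplies $e^{\vv(c_k)}$ by $\omega$ and fixes the other $e^{\vv(c_j)}$. Thus all $N^d$ joint eigenspaces have the same dimension.
\end{proof}

\begin{remark}
In particular, the spectrum of $-H_\kappa^{-1}H_{\kappa+1}$ consists of all the sums $\sum_k\omega^{\ell_k}\mathcal E_k$. The normalization is needed. For one vertex with wires pointing west and south and empty boundary states, $T(y)=ge^\uu y^{-1}+r$. Here $H_{\kappa+1}=r$ has a single eigenvalue.
\end{remark}

\section{Completeness for periodic boundary conditions}\label{s:per}

In this section we determine which solutions of \eqref{spec} occur on the torus. We construct a limit in which each Hamiltonian becomes a monomial, and in which the interior Hamiltonians can be shifted independently.

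\subsection{Statement}
Let $\Delta^\circ$ be the set of points of $\Delta$ that are interior to its convex hull in $\R^2$, and put $\partial\Delta=\Delta\setminus\Delta^\circ$. The equations \eqref{spec} indexed by a side of $\Delta$ involve only the unknowns on that side. They are product relations of the type \eqref{prod}.

\begin{thm}\label{th:per}
Let $G$ be acyclic and let $\VV$ be a sector. For generic parameters, the $H_\alpha$ are simultaneously diagonalizable on $\VV$, and all joint eigenvalues have the same multiplicity. Each joint eigenvalue of $(H_\beta)_{\beta\in\partial\Delta}$ extends to exactly $N^{|\Delta^\circ|}$ solutions of \eqref{spec}. Every one of these solutions is a joint eigenvalue of $(H_\alpha)_{\alpha\in\Delta}$.
\end{thm}

\subsection{Reduced diagrams}
A configuration orients each edge of $G$, along its wire if it is occupied and against it otherwise. This orientation is \emph{Eulerian}: each vertex has two incoming and two outgoing edges. Deleting $i^-,a^+$ at a vertex, or deleting $a^-,i^+$, performs one of the two smoothings of that vertex.

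Let $G'$ be an unoriented diagram obtained from $G$ by smoothings, and let $\Gamma'\subset\Gamma$ be its graph. The matchings of $\Gamma'$ give precisely the Eulerian orientations of $G'$. Let $S(G')$ be the set of their classes. The description of $S(G')$ below is closely related to \cite{CD16}.

Decompose the edges of $G'$ into oriented closed curves $C_1,\dots,C_t$ with classes $h_i$, and put $Z=\sum_i[0,h_i]$. We encode an Eulerian orientation by the $\{0,1\}$-valued flow that marks the edges where it agrees with the $C_i$. Using the class of this flow only translates $S(G')$.

Let $\alpha=\sum\tau_ih_i$ be a lattice point, with $0\le\tau_i\le1$. The real flow $\sum\tau_iC_i$ has a height function $\psi$ on the faces of the lift of $G'$ to the plane, and $\psi$ has integer periods. For any real $\vartheta$, the function
\begin{equation}\label{round}
\lfloor\psi+\vartheta\rfloor
\end{equation}
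is the height function of a $\{0,1\}$-valued flow of class $\alpha$. Hence $S(G')\supseteq Z\cap\Z^2$. Call the decomposition \emph{full} if equality holds.

Schrijver's theorem \cite{Sc91} states the following for an Eulerian graph embedded in a compact orientable surface. Its edges decompose into closed curves $C_i$ such that
\[
\operatorname{mincr}(\text{graph},D)=\sum_i\operatorname{mincr}(C_i,D)
\]
for every closed curve $D$. Here $\operatorname{mincr}$ is the least number of crossings under homotopy of the curves, with $D$ avoiding the vertices on the left side. On the torus, $\operatorname{mincr}(C_i,D)=|h_i\cdot[D]|$.

Apply this theorem to each component of $G'$. The flux through $D$ of an Eulerian orientation of class $\alpha$ is $(2\alpha-\sum h_i)\cdot[D]$, and its absolute value is at most $\sum|h_i\cdot[D]|$. These inequalities define $Z$. So full decompositions exist, and in particular $S(G)=\Delta$.

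Call $G'$ \emph{reduced} if every further smoothing shrinks $S(G')$.

\begin{lem}\label{le:red}
A full decomposition of a reduced diagram consists of simple closed curves, and $C_i$ crosses $C_j$ transversally exactly $|h_i\cdot h_j|$ times.
\end{lem}

\begin{proof}
Every full decomposition passes straight through every vertex. Otherwise we could smooth the vertex along the decomposition without changing $S(G')$, by \eqref{round}. Splitting a curve at a self-crossing does not shrink $Z$, and exchanging the sides of a bigon does not change $Z$. Either operation would give a full decomposition that is not straight. So the curves are simple and form no bigons. The bigon criterion \cite[Prop.~1.7]{FM12} completes the proof.
\end{proof}

In particular, the contractible curves of a reduced diagram are isolated. We delete one edge of $\Gamma'$ from each of them. This freezes the matching there and leaves $S(G')$ unchanged, and we then disregard these curves. All remaining $h_i$ are primitive. If $G'$ has $K'\ge1$ vertices, it is connected and has $K'$ faces, all of them discs.

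\begin{lem}\label{le:bd}
Let $G'$ be reduced, with at least one vertex. If the class of a matching $M$ of $\Gamma'$ lies on the boundary of $Z$, then $\Gamma'$ has no contractible $M$-alternating cycle.
\end{lem}

\begin{proof}
Let $h$ be the primitive direction of a side containing $[M]$. The $C_i$ lift to lines in the plane, any two of which cross at most once. Join a face $F$ to $F+h$ by a path with the fewest crossings.

This path meets each line at most once. Otherwise, take a minimal subpath with both ends on one line. Every line that crosses the segment between these ends also crosses the subpath. Rerouting the path along the segment would then save two crossings.

The path therefore projects to a closed curve through $F$ with exactly $\sum|h_i\cdot h|$ crossings. The flux of $M$ through this curve is $\pm\sum|h_i\cdot h|$, so all edges cross it in the same direction. Hence no directed cycle of the orientation $M$ surrounds $F$ in the plane. As $F$ is arbitrary, this excludes all contractible alternating cycles except the small squares.

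It also shows that each of the $K'$ faces has a corner with two outgoing edges. A vertex has at most one such corner, and it has none in the local states II and III. So these states do not occur, and no small square is alternating.
\end{proof}

\subsection{A monomial limit}
We now remove the points of $\Delta$ one at a time. A similar removal of corners is used for dimer models in \cite{IU15}.

\begin{prop}\label{pr:lim}
There are real weights $\nu(e)$ such that each class $\alpha\in\Delta$ contains a unique matching $M_\alpha$ of least weight, and the following hold.
\begin{itemize}
\item[(a)] If $\alpha_1+\dots+\alpha_N=N\gamma$ and the $\alpha_i$ are not all equal, then $\sum\nu(M_{\alpha_i})>N\nu(M_\gamma)$.
\item[(b)] The vectors $M_\alpha$ are linearly independent modulo every prime.
\item[(c)] For each $\alpha\in\Delta^\circ$, some integer combination $c_\alpha$ of differences of matchings satisfies $\langle\vv(c_\alpha),\vv_{M_\gamma}\rangle=2\delta_{\alpha\gamma}$ for all $\gamma\in\Delta$.
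\end{itemize}
\end{prop}

\begin{proof}
We delete the edges of $\Gamma$ in an order $e_1,e_2,\dots$ with the following property. Each deletion removes at most one class, and that class is a vertex of the convex hull of the classes present.

First smooth $G$ to a reduced diagram without losing any class. Suppose that it has a vertex. Choose curves $C_1,C_2$ of different directions, oriented so that no $\pm h_i$ lies in the open cone spanned by $h_1$ and $h_2$. Smooth one of their crossings $v$ compatibly with these orientations.

The flow \eqref{round} respects the smoothing if two opposite faces at $v$, whose heights differ by $\tau_1-\tau_2$, have the same rounded height. This can be arranged when $|\tau_1-\tau_2|<1$. Now any point of $Z$ lies in the relative interior of the face of $Z$ on which some linear function $\xi$ is maximal, possibly with $\xi=0$. It has a representation in which $\tau_i=1$, $\tau_i=0$ or $0<\tau_i<1$ according as $\xi(h_i)$ is positive, negative or zero. So its class survives unless $\xi(h_1)\xi(h_2)<0$.

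By the choice of $C_1$ and $C_2$, this condition singles out two opposite vertices of $Z$. By Lemma~\ref{le:bd}, each is the class of only one matching, which orients every $C_i$ consistently. Their local states at $v$ are $f$ and $g$, or $r$ and $s$. Each uses just one of the two edges to be deleted, and they use different ones. Deleting these edges in turn therefore removes one class at a time.

Reduce the diagram again and repeat. When no vertex is left, we have disjoint parallel curves. Deleting an edge from one of them removes one endpoint of the segment of classes. When a single matching is left, delete the remaining edges in any order.

Put $\nu(e_k)=(N+1)^{-k}$. Distinct matchings then have distinct weights. If $\alpha$ disappears at step $k$, then $M_\alpha$ contains $e_k$ and no earlier edge. This triangularity proves (b). In (a), let $k$ be the first step at which one of $\gamma,\alpha_1,\dots,\alpha_N$ disappears. That point is not $\gamma$, which is not extreme. Hence $\sum\nu(M_{\alpha_i})\ge\nu(e_k)>N\nu(M_\gamma)$.

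For (c), assume $\Delta^\circ\ne\emptyset$. Let $G'$ be the first reduced diagram above, with $t$ curves and $K'$ vertices. All $M_\gamma$ lie in $\Gamma'$, and $|\partial\Delta|=2t$. Every edge of $\Gamma'$ lies in a matching, as one sees by orienting the curves in all ways. By (A) and Lemmas~\ref{le:rot} and \ref{le:bd},
\begin{equation}\label{central}
\langle\vv(c),\vv_{M_\beta}\rangle=0\qquad(c\in H_1(\Gamma';\Z),\ \beta\in\partial\Delta).
\end{equation}

Consider the integral form $\frac12\langle\vv(c),\vv(c')\rangle$ on $H_1(\Gamma')$, modulo a prime $p$. This space has dimension $2K'+1$. It contains the $K'$ small squares, and the quotient by them is $H_1(G')$, of dimension $K'+1$.

By \eqref{vc}, the square at $v$ pairs with a cycle to give $\pm(n_b-n_j)$ at $v$. So the squares pair trivially with each other. The flows orthogonal to all squares are those that are constant along the $t$ curves. The form thus has rank at least $2(K'+1-t)$, and its radical has dimension at most $2t-1$.

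Suppose that the map
\[
H_1(\Gamma';\Z)\to\Z^{\Delta^\circ},\qquad c\mapsto\bigl(\tfrac12\langle\vv(c),\vv_{M_\alpha}\rangle\bigr)_{\alpha\in\Delta^\circ}
\]
is not surjective. Fix $\beta_0\in\partial\Delta$. By \eqref{central}, modulo some prime the radical contains a nontrivial combination of the $M_\alpha-M_{\beta_0}$ with $\alpha\in\Delta^\circ$. It also contains the $2t-1$ vectors $M_\beta-M_{\beta_0}$ with $\beta\in\partial\Delta\setminus\{\beta_0\}$. By (b) these $2t$ vectors are independent, which is a contradiction. Surjectivity and \eqref{central} give (c).
\end{proof}

\subsection{Proof of Theorem~\ref{th:per}}
Put $z_e=\epsilon^{\nu(e)}$ and let $\epsilon\to0^+$. Then $\epsilon^{-\nu(M_\alpha)}H_\alpha$ tends to $B_\alpha=e^{\vv_{M_\alpha}}$. The $B_\alpha$ commute, and each $B_\alpha^N$ is a nonzero scalar on $\VV$.

Rescale the $\lambda_\alpha$ in the same way. By (a), the equations \eqref{spec} tend to $\lambda_\alpha^N=B_\alpha^N$, which have $N^{|\Delta|}$ simple solutions. For small $\epsilon$ there is one solution of \eqref{spec} near each of them, and by Lemma~\ref{le:gb} there are no others. Its multiplicity as a joint eigenvalue is that of its limit for the $B_\alpha$.

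For $\alpha\in\Delta^\circ$, the operator $e^{\vv(c_\alpha)}$ preserves $\VV$. By (c), conjugation by it multiplies $B_\alpha$ by $\omega$ and fixes all other $B_\gamma$. So the multiplicity of a solution depends only on its restriction to $\partial\Delta$.

All nonzero multiplicities are equal. Indeed, the monomials of $\WW$ permute the joint eigenspaces of the $B_\alpha$ and the $e^{N\vv_M}$, and they do so transitively because the representation is irreducible.

Now let $\mathcal O$ be the set of parameters for which \eqref{spec} has $N^{|\Delta|}$ distinct solutions. We have shown that it is nonempty. By Lemma~\ref{le:gb}, on $\mathcal O$ the boundary equations have $N^{|\partial\Delta|}$ distinct solutions, each with exactly $N^{|\Delta^\circ|}$ extensions. Hence the equality of two boundary restrictions persists under continuation in $\mathcal O$, and so do the multiplicities. Since $\mathcal O$ is connected, the theorem holds on all of it. \qed

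\begin{cor}
Let $G$ be acyclic, with simple noncontractible wires in pairwise minimal position, for example a square lattice. If $q$ has odd order, the joint spectrum is simple for generic parameters.
\end{cor}

\begin{proof}
Let $t$ be the number of wires. The zonotope of their classes has area $K$ and $2t$ boundary points, so $|\Delta|\ge K+t+1$ by Pick's formula. By \eqref{vc}, the kernel of $\vv$ on $H_1(\Gamma)$ modulo an odd prime has dimension at most $t$. By (b), the vectors $\vv_{M_\alpha}-\vv_{M_\gamma}$ thus have rank at least $K$ modulo every prime dividing $N$. So the $B_\alpha$ generate a commutative semisimple algebra of dimension at least $N^K=\dim\VV$. Their joint spectrum is simple, and the proof above carries this over to $\mathcal O$.
\end{proof}

\begin{remark}
The second gauge of \cite[Sec.~4]{IKTY26} arises from \eqref{L} by the reflection $i\leftrightarrow j$, $a\leftrightarrow b$, together with $f\leftrightarrow g$ and $\ww\mapsto-\ww$. The reflection and the sign change cancel in Lemmas~\ref{le:form} and \ref{le:rot}. All our results therefore hold when the gauge is chosen independently at each vertex.
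\end{remark}

\section{Summary and outlook}\label{s:out}

The Frobenius property of the Q6V model is the determinant identity \eqref{main}. It holds at every root of unity and for both boundary conditions, on every diagram without oriented faces. Theorems~\ref{th:mixed} and \ref{th:per} describe which of its solutions are eigenvalues, and show that the degeneracies are uniform.

Some questions are not settled here. We bypass the conjecture that acyclic diagrams are admissible, and do not prove it. We construct shift operators only in degenerate limits, so explicit ones for general parameters, as in \cite{F14}, remain to be found. Finally, we do not determine the Jordan structure at parameters where solutions of \eqref{spec} collide.

\end{document}
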